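# Linearly Many Independent Spanning Trees in Vertex-Transitive Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many independent spanning trees a connected vertex-transitive graph on $n$ vertices and of degree $d$ must contain. The conjecture of Zehavi and Itai predicts $\Theta(d)$ of them. The best published bound that applies to all such graphs is $\Omega(d/\log^2 n)$.

- We show that there are $\Omega(d)$ independent spanning trees at every root whenever $d\ge C\log^2 n$, for an absolute constant $C$. This is optimal up to a constant factor. It holds in particular for Cayley graphs, with no assumption on the group, the expansion or the codegrees.
- We show that the usual route to independent trees, through disjoint connected dominating sets, cannot give this bound.

## 1 Introduction

A basic way to make broadcasting reliable is to send a message along several spanning trees at once. The trees should be chosen so that a single failure cannot stop two copies addressed to the same vertex. Itai and Rodeh [IR88] formalized this as follows.

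**Definition 1 (Independent spanning trees).** Spanning trees $T_1,\dots,T_k$ of a graph $G$ are *independent at a root* $r$ if, for each vertex $v\ne r$, the $k$ tree paths from $v$ to $r$ are distinct and internally vertex-disjoint.

Zehavi and Itai [ZI89] conjectured that every $k$-connected graph has $k$ independent spanning trees at every root. Much of the work on this conjecture concerns interconnection networks, most of which are vertex-transitive. A connected vertex-transitive graph of degree $d$ has connectivity more than $2d/3$ [Wat70], so the conjecture predicts $\Theta(d)$ trees. This has been verified for many individual families, by constructions tailored to each one. We prove it for all vertex-transitive graphs whose degree is not too small.

**Theorem 1.1.** *There are absolute constants $\varepsilon,C>0$ with the following property. Every connected vertex-transitive graph on $n$ vertices and of degree $d\ge C\ln^2 n$ has $\lfloor\varepsilon d\rfloor$ independent spanning trees at every root.*

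No graph of degree $d$ has more than $d$ such trees, so this determines the order of magnitude. It falls short of the conjecture itself: we lose a constant factor, which we do not optimize, and we need both transitivity and the bound on $d$.

The known general lower bound comes from packing disjoint connected dominating sets. That method necessarily loses a logarithmic factor in our setting.

**Theorem 1.2.** *There are arbitrarily large connected vertex-transitive graphs of degree $d>n/2$ that have only $O(d/\log d)$ disjoint dominating sets.*

The short proof of Theorem 1.2 is in Appendix A.

### 1.1 Related Work

The conjecture was proved for $k=2$ in [IR88], for $k=3$ in [CM88, ZI89], and for $k=4$ in [CLY06]. Huck [Huc95] disproved its directed analogue. The survey [CWF23] covers constructions for specific networks, such as hypercubes, product graphs and bubble-sort networks.

Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [CGG+17] showed that a $k$-connected graph has $\Omega(k/\log^2 n)$ disjoint connected dominating sets, and hence that many independent spanning trees. Draganić, Frankston, Krivelevich, Pokrovskiy and Yepremyan [DFK+25] record this as the best known general bound and ask for improvements.

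The closest earlier results are those of Hollom, Lichev, Mond, Portier and Wang [HLM+25] and of [DFK+25]. They obtain linear, and often optimal or asymptotically optimal, bounds for random and pseudorandom graphs. From [HLM+25] we take the idea of attaching vertices by short paths to small disjoint connected sets that need not dominate. Vertex-transitive graphs can be far from pseudorandom. They may have very large codegrees, and their dense parts may be joined only by matchings.

### 1.2 Technical Overview

We construct $k=\lfloor\varepsilon d\rfloor$ disjoint connected sets $S_1,\dots,S_k$, such that every vertex has many paths of length three to each of them. Since there are $\Omega(d)$ sets, their average density must be $O(1/d)$.

**Choosing centers.** A random set of density $O(1/d)$ is easy to reach from most vertices, but not from all. We measure local growth by one parameter $t$, which transitivity makes the same everywhere. A random set fails at a given vertex with probability $e^{-\Omega(t)}$. On the other hand, a failure can be repaired greedily with $O(t)$ new vertices, and repairs interact only within regions of size $O(t^4d)$. The exponential beats the polynomial for every $t$, so the repairs cost little.

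**Connecting the centers.** Averaging a small connected subgraph over all automorphisms gives edge weights under which each vertex has load at most one and each large set has boundary $\Omega(d)$. These weights survive in a sparse random set of vertices. They supply many disjoint short connectors across any partition of the centers. A Hall-type theorem for matroids then selects connectors for all $k$ sets simultaneously.

## 2 Preliminaries and Tools

Throughout, $G=(V,E)$ is a graph as in Theorem 1.1, $r$ is the root, and $k=\lfloor\varepsilon d\rfloor$. We refer to the indices $1,\dots,k$ as *colors*, and use the following notation.

- $N(v)$: the set of neighbors of $v$.
- $q(u,v)$: the codegree $|N(u)\cap N(v)|$.
- $P$: the transition matrix of the simple random walk on $G$.
- $\omega(X,X')$: the total weight, under edge weights $\omega$, of the edges between disjoint sets $X$ and $X'$.

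We fix the constants
$$\eta=10^{-3},\qquad c=\eta/4,\qquad \beta=c/100,\qquad \gamma=\beta/20,\qquad \kappa=\beta^4/10^5 .$$
Further constants $K_0,C_0,C_1$ are fixed in Section 4. After that, $\varepsilon$ is taken sufficiently small, and finally $C$ sufficiently large. In particular $n$ is large. "With high probability" means with probability $1-O(1/n)$.

We use Chernoff's bounds. In particular, a sum of independent $[0,1]$-valued variables with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. We also need four known results.

**Theorem 2.1** ([Fin92]). *Let $F_1,\dots,F_m$ be nonnegative functions of independent random variables, each variable being an argument of at most $s$ of the functions. Then $\mathbb E\prod_j F_j\le\prod_j(\mathbb E F_j^s)^{1/s}$.*

**Theorem 2.2** (Negative association [JP83]). *Let each vertex independently receive at most one color. For each color $i$, let $\mathcal E_i$ be a decreasing event that depends only on the set of vertices of color $i$. Then $\Pr[\bigcap_{i\in I}\mathcal E_i]\le\prod_{i\in I}\Pr[\mathcal E_i]$ for every set $I$ of colors.*

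**Theorem 2.3** ([KS96]). *Suppose a weighted graph has at most $n$ vertices and all its cuts have weight at least $\lambda>0$. For each integer $j\ge1$, at most $n^{2j}$ cuts have weight at most $j\lambda$.*

**Theorem 2.4** ([AB06, AH00]). *Let $M$ be a matroid on a finite set $\mathcal C$, and associate with each $e\in\mathcal C$ a nonempty set $Q_e$ of size at most $h$. Suppose that for every flat $F$ there are $h\,(\operatorname{rk}\mathcal C-\operatorname{rk}F)$ elements of $\mathcal C\setminus F$ with pairwise disjoint sets. Then $M$ has a base whose elements have pairwise disjoint sets.*

Theorem 2.4 combines two results. Aharoni and Berger [AB06] show that a simplicial complex contains a base of $M$ if, for every flat $F$, its restriction to $\mathcal C\setminus F$ is $(\operatorname{rk}\mathcal C-\operatorname{rk}F-2)$-connected. Aharoni and Haxell [AH00] show that the matching complex of a family of sets of size at most $h$ is $(j-2)$-connected if the family has $hj$ disjoint members.

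## 3 A Sparse Set that Preserves Large Cuts

### 3.1 Invariant weights

**Lemma 3.1.** *There are edge weights $\omega(e)\ge1/(2d)$ such that the edges at any vertex have total weight at most $1$, and for every $X\subseteq V$,*
$$\omega(X,V\setminus X)\ge\tfrac1{100}\min\{|X|,\ n-|X|,\ d\}.$$

*Proof.* We begin with the standard construction of a connected net. Start with any vertex as a net point. While some vertex is at distance exactly $3$ from the set of net points, make it a net point and join it to an earlier one by a path of length $3$. Net points have disjoint closed neighborhoods. So we obtain a connected subgraph with at most $3n/d$ edges, and every vertex is within distance $2$ of it.

Let $J$ contain each vertex independently with probability $1/d$, and join each vertex of $J$ to this subgraph by a path of length at most $2$. Apply a uniformly random automorphism to the result, and call the image $\tau$. Then $\tau$ is connected, has at most $5n/d$ edges in expectation, and contains a random set distributed as $J$.

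Put $\sigma(e)=\Pr[e\in\tau]$. By transitivity, $\sum_{e\ni v}\sigma(e)\le10/d$ for every $v$. Define
$$\omega(e)=\frac1{2d}+\frac d{20}\,\sigma(e).$$
The edges at a vertex then have total weight at most $1$.

Let $m=\min\{|X|,n-|X|,d\}$. The larger side of the cut has at least $d/2$ vertices. So $J$ meets both sides with probability at least $(1-e^{-m/d})(1-e^{-1/2})\ge m/(5d)$. Hence $\tau$ crosses the cut with at least this probability, which gives $\omega(X,V\setminus X)\ge m/100$. ∎

### 3.2 Sampling

Let $A_1$ and $A_2$ be independent random sets, each containing every vertex independently with probability $\beta$. Put $A=A_1\cup A_2$.

There are too many cuts for a direct union bound, so we first round a cut to a union of cells. A similar rounding, by majority vote on a sample, is used by Belgi and Nutov [BN26].

**Lemma 3.2.** *With high probability, every $X\subseteq A$ with $|X\cap A_2|\ge\beta d/4$ and $|A_2\setminus X|\ge\beta d/4$ satisfies $\omega(X,A\setminus X)\ge\kappa d$.*

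*Proof.* Declare each vertex of $A_1$ an *anchor* independently with probability $100\ln n/(\beta d)$. Each vertex $v$ that has an anchor neighbor picks one, $\pi(v)$, uniformly and independently. The *cell* of an anchor $a$ is $\pi^{-1}(a)$.

With high probability, every vertex has between $1$ and $200\ln n$ anchor neighbors. Given this, each cell has expected size at least $d/(200\ln n)$. So with high probability the cells partition $V$ and each has size at least $d/(400\ln n)$. By Lemma 3.1, every nontrivial cut between unions of cells then has weight at least $\lambda=d/(40000\ln n)$.

The set $A_2$ is independent of the cells. Fix a union of cells $X'$ whose cut has weight $W$. Expose $A_2$ first inside $X'$ and then outside it. Every vertex has load at most $1$, so two applications of Chernoff's bound give
$$\omega(X'\cap A_2,\ A_2\setminus X')\ge\beta^2W/4\tag{1}$$
except with probability $2e^{-\beta^2W/16}$.

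For large $C$ we have $\beta^2\lambda/16\ge7\ln n$. By Theorem 2.3, applied after contracting the cells, (1) fails for some union of cells with probability at most
$$\sum_{j\ge1}n^{2j+2}\cdot2n^{-7j}\le1/n.$$
Let $\mathcal E$ be the event that the cells partition $V$ and (1) holds for every union of cells. We have shown that $\mathcal E$ holds with high probability.

With high probability, every vertex also has at least $\beta d/2$ neighbors in $A_1$. Fix $A_1,A_2$ with this property, and suppose some $X$ violates the lemma. It suffices to show that $\mathcal E$ then fails with conditional probability at least $1/2$.

Call $v\in A_2$ *moved* if $\pi(v)$ is defined and exactly one of $v$ and $\pi(v)$ lies in $X$. Fewer than $2\kappa d^2$ edges join $X$ to $A\setminus X$, because each edge weighs at least $1/(2d)$. By symmetry, $\Pr[\pi(v)=u]\le2/(\beta d)$ for each $u\in N(v)\cap A_1$. So the expected number of moved vertices is at most $8\kappa d/\beta$. With probability at least $1/2$, at most $16\kappa d/\beta$ vertices are moved.

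Suppose that this happens and that $\mathcal E$ holds. Take $X'=\pi^{-1}(X)$. Both $X'$ and its complement have at least $\beta d/8$ vertices. By Lemma 3.1 and (1),
$$\omega(X'\cap A_2,\ A_2\setminus X')\ge\beta^3d/3200 .$$
Each edge counted here either joins $X$ to $A\setminus X$ or has a moved end. So the left side is at most $\kappa d+16\kappa d/\beta$, which is less than $\beta^3d/3200$. This is a contradiction. ∎

## 4 Disjoint Sets of Centers

### 4.1 A local growth parameter

Consider the $d^2$ walks $x,y,w$ of length two from a vertex $x$, including those with $w=x$. Let $s$ be the largest integer such that at least $(1-\eta)d^2$ of them have $q(x,w)\ge s$. By transitivity, $s$ does not depend on $x$. We have $1\le s\le d$, and more than $\eta d^2$ of the walks have $q(x,w)\le s$. Put $t=d/s$.

Call $u$ and $v$ *twins* if $q(u,v)\ge s$, allowing $u=v$. Twins satisfy $P^2(u,v)\ge1/(td)$. Counting walks by their middle vertex and using transitivity, we see that every neighborhood contains at least $(1-\eta)d^2$ ordered pairs of twins.

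The next lemma is proved by counting paths, in the style of the Balog–Szemerédi–Gowers theorem [Gow98].

**Lemma 4.1.** *There are sets $B(x)\subseteq N(x)$ and $H(x)\subseteq V$, for $x\in V$, with the following properties.*

1. *Both $B(x)$ and $B^-(x)=\{u:x\in B(u)\}$ have size at least $3d/4$.*
2. *We have $|H(x)|\le2td$, and each $y\in B(x)$ has at least $0.9d$ neighbors in $H(x)$.*
3. *The union $R(x)$ of all sets $B(x')$ that meet $B(x)$ has size at most $7t^4d$.*

*Proof.* Let $B_0(x)$ consist of the neighbors of $x$ that have at least $0.9d$ twins in $N(x)$. It omits at most $10\eta d$ neighbors of $x$. Put
$$H(x)=\{w:\ |N(w)\cap B_0(x)|\ge s/2\}.$$
Counting edges gives $|H(x)|\le d^2/(s/2)=2td$.

We count the walks $x,y,w$ with $w\notin H(x)$. At most $\eta d^2$ of them end at a vertex that is not a twin of $x$. If $w\notin H(x)$ is a twin of $x$, then more than half of the walks ending at $w$ have $y\notin B_0(x)$. So at most $20\eta d^2$ walks end at such vertices. The total is at most $21\eta d^2$. Hence at most $210\eta d$ neighbors of $x$ have more than $0.1d$ neighbors outside $H(x)$.

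Remove these neighbors from $B_0(x)$ to obtain $B(x)$. Then $|B(x)|\ge0.78d$. The construction commutes with automorphisms, so $|B^-(x)|=|B(x)|$ by double counting. This proves the first two properties.

For the third, suppose $y\in B(x)\cap B(x')$ and let $y'\in B(x')$. At least $0.8d$ neighbors $w$ of $y$ lie in $H(x)\cap H(x')$. For each of them, $P^2(x,w)\ge1/(2td)$, and one step from $w$ lands in $B_0(x')$ with probability at least $1/(2t)$. Any $a\in B_0(x')$ has at least $0.8d$ twins in common with $y'$, so $P^4(a,y')\ge0.8/(t^2d)$. Therefore
$$P^7(x,y')\ge0.8d\cdot\frac1{2td}\cdot\frac1{2t}\cdot\frac{0.8}{t^2d}=\frac{0.16}{t^4d}.$$
At most $7t^4d$ vertices $y'$ can satisfy this. ∎

A set $Z$ *dominates* a vertex if that vertex has a neighbor in $Z$. It *covers* a vertex $y$ if it dominates at least $cd$ neighbors of $y$. Fix a constant $K_0$ such that
$$(28e/\beta)\,u^5e^{-K_0u}\le e^{-u}\qquad\text{for all real }u\ge1.\tag{2}$$

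**Lemma 4.2.** *There is an absolute constant $C_0$ with the following property. If $Z$ contains each vertex independently with probability $p=C_0/d$, then any given vertex $y$ is uncovered with probability at most $e^{-K_0t}$.*

*Proof.* Call $w$ *light* if $q(y,w)\le s$. More than $\eta d^2$ walks of length two from $y$ end at a light vertex. So the neighbors of $y$ that have at least $\eta d/2$ light neighbors form a set of size $m\ge\eta d/2$.

For $u$ in this set, let $\xi_u$ indicate that no light neighbor of $u$ lies in $Z$. Then $\mathbb E\xi_u\le\rho=e^{-C_0\eta/2}$, and each vertex influences at most $s$ of the indicators. If $y$ is uncovered, then $\sum_u\xi_u\ge m/2$.

Theorem 2.1, applied to $F_u=\rho^{-\xi_u/s}$, gives $\mathbb E\prod_uF_u\le2^{m/s}$. By Markov's inequality, $y$ is uncovered with probability at most $(4\rho)^{m/(2s)}$. For large $C_0$ this is at most $(4\rho)^{\eta t/4}\le e^{-K_0t}$. ∎

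### 4.2 Construction of the centers

**Definition 2 (Serving set).** For disjoint sets $U,Z\subseteq V$, let $D(U,Z)$ be the set of vertices of $U$ dominated by $Z$. Let $Y(U,Z)$ be the set of vertices of $U$ with at least $\gamma d$ neighbors in $D(U,Z)$. We say that $U$ *serves* $Z$ if every vertex of $G$ has at least $\gamma d$ neighbors in $Y(U,Z)$.

Put $C_1=2C_0+4$.

**Lemma 4.3.** *There are pairwise disjoint sets $Z_1,\dots,Z_k,A,U_1,U_2\subseteq V\setminus\{r\}$ and a set $A_2\subseteq A$ such that:*

1. *each $Z_i$ contains a neighbor of $r$;*
2. *each $B(x)$ contains at most $C_1k$ vertices of $\bigcup_iZ_i$;*
3. *both $U_1$ and $U_2$ serve every $Z_i$;*
4. *each $B^-(x)$ contains at least $\beta d/2$ vertices of $A_2$, and the conclusion of Lemma 3.2 holds.*

We call the vertices of $\bigcup_iZ_i$ *centers*. They are chosen in two steps.

**The random step.** Sample $A_1$, $A_2$ and $A$ as in Section 3.2. Each vertex outside $A$ independently receives at most one label, which is either a color or the label *spare*. We choose the conditional probabilities so that, unconditionally, a vertex is spare with probability $\beta$ and has color $i$ with probability $p$. This is possible because $kp\le\beta$ for small $\varepsilon$. Let $Z_i^0$ be the set of vertices of color $i$.

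Call color $i$ *dangerous at* $x$ if at least $\beta d/4$ vertices of $R(x)$ are not covered by $Z_i^0$.

**Claim 4.4.** *With high probability, at most $k/t$ colors are dangerous at each vertex.*

*Proof.* By Lemmas 4.1 and 4.2 and Markov's inequality, a given color is dangerous at $x$ with probability at most $\theta=28t^4e^{-K_0t}/\beta$. This is a decreasing event that depends only on $Z_i^0$.

Let $m=\lfloor k/t\rfloor+1$. By Theorem 2.2 and (2), the probability that at least $m$ colors are dangerous at $x$ is at most
$$\binom km\theta^m\le(et\theta)^m\le e^{-tm}\le e^{-k}.$$
A union bound over $x$ completes the proof. ∎

By Chernoff's bounds, with high probability the following also hold for every $x$.

- At most $5\beta d$ neighbors of $x$ are labeled or lie in $A$.
- At most $2C_0k$ neighbors of $x$ have a color.
- The set $B(x)$ contains at least $\beta d/2$ spare vertices.
- The set $B^-(x)$ contains at least $\beta d/2$ vertices of $A_2$.

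With probability at least $1-4\beta$, the root is unlabeled and outside $A$. Fix an outcome with all these properties, in which the conclusions of Claim 4.4 and Lemma 3.2 also hold.

**The greedy step.** Initialize $Z_i$ to $Z_i^0$ together with one spare neighbor of $r$, using distinct neighbors for distinct colors. Then process the colors in turn, as follows. While some $B(x)$ contains at least $\beta d/4$ spare vertices not covered by $Z_i$, choose one of them that is not yet a center and add it to $Z_i$. We call such a vertex a *repair*.

**Claim 4.5.** *At all times, each $B(x)$ contains at most $2.5k$ repairs. Consequently, the required choice is always possible.*

*Proof.* Suppose a repair of color $i$ lies in $B(x)$ and was chosen on behalf of $x'$. Then $B(x')$ meets $B(x)$, so $B(x')\subseteq R(x)$. Also, $B(x')$ had at least $\beta d/4$ vertices not covered by $Z_i$, and hence not covered by $Z_i^0$. So $i$ is dangerous at $x$. Thus at most $k/t$ colors have repairs in $B(x)$.

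A repair $y\in B(x)$ is uncovered when it is chosen, and it has at least $0.9d$ neighbors in $H(x)$. Adding it therefore makes at least $(0.9-c)d\ge0.8d$ further vertices of $H(x)$ dominated by $Z_i$. Since $|H(x)|\le2td$, each color has at most $2.5t$ repairs in $B(x)$. This proves the bound.

Counting also the chosen neighbors of $r$, at most $3.5k$ spare vertices of any $B(x)$ are centers. For small $\varepsilon$ this is less than $\beta d/4$, so a choice is available. ∎

*Proof of Lemma 4.3.* Properties 1 and 4 hold by construction. Property 2 follows because each $B(x)$ contains at most $2C_0k+3.5k$ centers.

Let $U=V\setminus(\{r\}\cup A\cup\bigcup_iZ_i)$. When the greedy step ends, more than $\beta d/4$ spare vertices of each $B(x)$ are covered by $Z_i$. At most $3.5k$ of them are centers. So every vertex has at least $\beta d/5$ neighbors in $U$ that are covered by $Z_i$.

A covered vertex has at least $cd=100\beta d$ neighbors dominated by $Z_i$, and at most $5\beta d+1$ of them lie outside $U$. So it has at least $\beta d/5$ dominated neighbors in $U$.

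Split $U$ uniformly at random into $U_1$ and $U_2$. The last two paragraphs describe at most $2nk$ sets of size at least $\beta d/5$. With high probability, each of them has at least $\gamma d$ vertices in both halves. This gives property 3. ∎

## 5 From Centers to Independent Trees

Fix sets as in Lemma 4.3. We use $A\cup U_1$ to connect the centers, and $U_2$ to attach all other vertices.

### 5.1 Connecting the centers

**Lemma 5.1.** *There are pairwise disjoint sets $S_1,\dots,S_k$, each inducing a connected subgraph, with $Z_i\subseteq S_i\subseteq Z_i\cup A\cup U_1$.*

A *connector of color $i$* consists of two distinct vertices $z,z'\in Z_i$ and a set $Q\subseteq A\cup U_1$, such that $1\le|Q|\le6$ and $Q\cup\{z,z'\}$ induces a connected subgraph. We view it as an edge $zz'$ of a multigraph on $Z_i$. Two connectors are *disjoint* if their sets $Q$ are disjoint.

**Claim 5.2.** *Partition each $Z_i$ into $m_i$ nonempty parts, and put $\mu=\sum_i(m_i-1)$. Then there are $6\mu$ pairwise disjoint connectors, each joining two different parts.*

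*Proof.* For $x\in A$, a *random $i$-route* from $x$ consists of three steps:

1. a step to a uniformly random neighbor in $Y(U_1,Z_i)$;
2. a step to a uniformly random neighbor in $D(U_1,Z_i)$;
3. a step to a fixed neighbor in $Z_i$.

Since $U_1$ serves $Z_i$, each of the two random steps has at least $\gamma d$ choices.

For a part $\Gamma$ of $Z_i$, let $X_\Gamma$ be the set of $x\in A$ whose random $i$-route ends in $\Gamma$ with probability more than $1/2$. For a fixed color these sets are disjoint. In each color, discard one part that maximizes $|X_\Gamma\cap A_2|$. For each of the $\mu$ remaining parts $\Gamma$, fix a center $z\in\Gamma$ and perform one of two experiments.

*Case 1: at least $\beta d/4$ vertices of $B^-(z)\cap A_2$ lie outside $X_\Gamma$.* Choose one of them, $x$, uniformly, and follow a random $i$-route from $x$. With probability at least $1/2$ the route ends outside $\Gamma$. Since $x$ is adjacent to $z$, it then gives a connector between two different parts.

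*Case 2: otherwise.* Now $|X_\Gamma\cap A_2|\ge\beta d/4$. By the choice of the discarded part, also $|A_2\setminus X_\Gamma|\ge\beta d/4$. So $\omega(X_\Gamma,A\setminus X_\Gamma)\ge\kappa d$. Choose an edge of this cut with probability proportional to its weight, and follow independent random $i$-routes from its two ends. With probability at least $1/4$, the route from $X_\Gamma$ ends in $\Gamma$ and the other ends outside $\Gamma$. They then give a connector between two different parts.

The expected number of successful experiments is therefore at least $\mu/4$.

We next bound the expected number of routes that start at a given $x\in A$, summed over all experiments. In Case 1, $x$ can be chosen only if $z\in B(x)$. At most $C_1k$ experiments are of this kind, and each chooses $x$ with probability at most $4/(\beta d)$. In Case 2, each edge belongs to at most two of the cuts of any one color. Since the edges at $x$ weigh at most $1$ in total, each color contributes at most $2/(\kappa d)$. So the expectation is at most
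$$\ell=\Big(\frac{4C_1}\beta+\frac2\kappa\Big)\frac kd .$$

Every vertex has $d$ neighbors, and each random step has probability at most $1/(\gamma d)$. So a given vertex is the second vertex of at most $\ell/\gamma$ routes in expectation, and the third vertex of at most $\ell/\gamma^2$. Hence each vertex of $A\cup U_1$ lies on at most $3\ell/\gamma^2$ routes in expectation.

Take a maximal family of disjoint connectors joining different parts, and let $\nu$ be its size. Its sets $Q$ contain at most $6\nu$ vertices in total. By maximality, every successful experiment uses one of these vertices. Thus
$$\mu/4\le6\nu\cdot3\ell/\gamma^2 .$$
For small $\varepsilon$ we have $\ell\le\gamma^2/432$, and so $\nu\ge6\mu$. ∎

*Proof of Lemma 5.1.* Applying Claim 5.2 to the components of the $k$ multigraphs shows that each multigraph is connected. Let $M$ be the direct sum of their graphic matroids.

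A flat $F$ of $M$ partitions each $Z_i$ into components. The connectors outside $F$ are exactly those joining different parts, and the rank of $F$ is less than that of $M$ by $\mu$. So Claim 5.2 verifies the hypothesis of Theorem 2.4 with $h=6$.

We obtain a spanning tree of each multigraph, with all connectors in these trees pairwise disjoint. Let $S_i$ consist of $Z_i$ and the sets $Q$ of the chosen connectors of color $i$. ∎

### 5.2 Construction of the trees

Write $D_i=D(U_2,Z_i)$ and $Y_i=Y(U_2,Z_i)$, and put $L=\lceil2/\gamma\rceil$. Note that $U_2$ is disjoint from all the sets $S_i$. We specify $T_i$ by giving the parent of each vertex other than $r$.

1. **Vertices of $S_i$.** Take a spanning tree of $G[S_i]$ rooted at a neighbor of $r$, and give that neighbor the parent $r$.

2. **Vertices of $D_i$.** Each takes a neighbor in $Z_i$ as its parent.

3. **Vertices of $Y_i\setminus D_i$.** We treat the colors in turn. Each $y\in Y_i\setminus D_i$ has at least $\gamma d-k\ge\gamma d/2$ neighbors in $D_i$ that it has not chosen in this step for an earlier color. If each $y$ spreads one unit evenly over these neighbors, every vertex receives at most $2/\gamma$ units. By integrality of flows, each $y$ can choose one of them, $f_i(y)$, so that no vertex is chosen more than $L$ times in color $i$. We make $f_i(y)$ the parent of $y$.

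4. **All remaining vertices.** For $y\in Y_i$, define its *$i$-tail* to be $\{y\}$ if $y\in D_i$, and $\{y,f_i(y)\}$ otherwise. Fix $v\ne r$, and consider in turn the colors $i$ in which $v$ has no parent yet. Let $\Phi$ consist of $v$ and the vertices of $U_2$ on the paths from $v$ that are already determined. Choose as the parent of $v$ in $T_i$ a neighbor in $Y_i$ whose $i$-tail avoids $\Phi$.

The choice in step 4 is possible. Each determined path contains at most two vertices of $U_2$ other than $v$, so $|\Phi|\le2k+1$. A vertex lies in at most $L+1$ of the $i$-tails. So at most $(L+1)(2k+1)$ neighbors are excluded. For small $\varepsilon$ this is less than $\gamma d$, whereas $v$ has at least $\gamma d$ neighbors in $Y_i$.

*Proof of Theorem 1.1.* Following parents in color $i$ leads from any vertex other than $r$ into $S_i$ within three steps, and from there to $r$. So each $T_i$ is a spanning tree.

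Fix $v\ne r$. The interior of its path in $T_i$ consists of at most two vertices of $U_2$, followed by vertices of $S_i$. The sets $S_i$ are disjoint from each other and from $U_2$. So two of these paths could share an interior vertex only in $U_2$.

If the parent of $v$ was chosen in step 1 or step 2, the path has no interior vertex in $U_2$. If it was chosen in step 3, the only such vertex is $f_i(v)$, and these vertices are distinct for distinct colors. If it was chosen in step 4, the path avoids all interior vertices in $U_2$ of the paths determined before it. Hence the $k$ paths are internally vertex-disjoint.

Finally, the path in $T_i$ can be the single edge $vr$ only if $v\in S_i$, which holds for at most one color. So the paths are distinct. ∎

## 6 Application to Reliable Broadcast

In the multi-tree protocol of [IR88], the root sends one copy of its message down each tree. The $k$ copies addressed to a vertex share no intermediate vertex and no edge. Theorem 1.1 therefore gives the following.

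**Theorem 6.1.** *Let $G$ be as in Theorem 1.1 and let $k=\lfloor\varepsilon d\rfloor$. Any vertex can broadcast along fixed trees, using at most $k(n-1)$ messages, so that every surviving vertex receives the message after up to $k-1$ failures of edges or of vertices other than the sender.*

The number of tolerated failures is optimal up to a constant factor, since $d$ failures can isolate a vertex.

## 7 Conclusion

We have shown that vertex-transitive graphs of degree $d\ge C\ln^2n$ have $\Theta(d)$ independent spanning trees at every root. Two questions remain open.

The first is to remove the bound on the degree. Lemma 3.2 is the only step whose bad events are not confined to balls of bounded radius, so it is the main obstacle to using the Local Lemma.

The second is to extend the result to all regular graphs, with the connectivity in place of $d$. Our proof uses transitivity only for the weights of Lemma 3.1 and for the uniform local structure in Section 4.1.

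## Appendix A Disjoint Dominating Sets Do Not Suffice

We prove Theorem 1.2 using the classical symplectic graphs. Let $m\ge2$, and equip $\mathbb F_2^{2m}$ with a nondegenerate alternating form. The vertices are the nonzero vectors, and $u,v$ are adjacent when $\langle u,v\rangle=1$.

The symplectic group acts transitively on the vertices. The graph has $n=2^{2m}-1$ vertices and degree $d=2^{2m-1}>n/2$, so it is connected.

Let $Z$ be a set of at most $m$ vertices. Its orthogonal complement contains at least $2^m-1>m$ nonzero vectors. One of them lies outside $Z$, and it has no neighbor in $Z$. Hence every dominating set has more than $m$ vertices, and there are at most $n/(m+1)=O(d/\log d)$ disjoint ones. ∎
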